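# A short proof of the Bagchi–Thangavelu theorems on Hermite pseudo-multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagchi and Thangavelu proved weak type (1,1) and weighted $L^p$ estimates for Hermite pseudo-multipliers and for operators satisfying commutator conditions of Mauceri type. We prove all these estimates by one short argument, under weaker hypotheses. An elementary division lemma reads the regularity of the kernel directly from the commutators of highest order.

## 1. Statement and background

As in [1], we assume $n\ge2$ throughout. Let $\Phi_\mu$ be the normalized Hermite functions on $\mathbb R^n$, and let $P_k$ be the projection onto the span of those with $|\mu|=k$. The Hermite operator is $\sum_k(2k+n)P_k$. For $\lambda=2^{\nu/2}$, $\nu=1,2,\dots$, put
$$\chi_\lambda=\sum_{\lambda^2/2\le 2k+n<\lambda^2}P_k .$$
We treat two cases together:
$$\text{Case I: } N=\lfloor n/2\rfloor+1,\ q=2;\qquad\qquad \text{Case II: } N=n+1,\ q=\infty .$$
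In both cases $2\le N\le n+1$ and $\sigma:=N-n/q'\in\{\frac12,1\}$, where $q'$ is the conjugate exponent.

Call a continuous operator $B:\mathcal S\to\mathcal S'$ *smoothing* if
$$\|B\chi_\lambda\|_{L^2\to L^\infty}\lesssim\lambda^{n/2-N}\quad\text{for all }\lambda .$$
Write $D_iT=[x_i,T]$. The conditions on a general operator $T$ are:

- **(C)** $D_i^NT$ is smoothing for every $i$.
- **(C′)** $D_i^{N-1}[\partial_j,T]$ is smoothing for all $i,j$.

A *Hermite pseudo-multiplier* is an operator $T_mf(x)=\sum_k m(x,k)P_kf(x)$, $f\in\mathcal S$, with $m$ bounded and measurable. Let $\Delta$ be the forward difference in $k$. The conditions on $m$ are:

- **(S)** $|\Delta^lm(x,k)|\lesssim(1+k)^{-l}$ for $0\le l\le N$.
- **(S′)** $|m(x+h,k)-m(x,k)|\lesssim|h|(1+k)^{1/2}$.

**Theorem.** *Let $T$ be bounded on $L^2(\mathbb R^n)$. Assume that $T$ satisfies* (C), *or that $T=T_m$ and $m$ satisfies* (S).

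**(a)** *In Case II, $T$ is of weak type $(1,1)$ and bounded on $L^p$ for $1<p<2$.*

*Assume in addition* (C′) *or* (S′), *respectively.*

**(b)** *In Case I, $T$ is bounded on $L^p(w)$ for $2<p<\infty$ and $w\in A_{p/2}$.*

**(c)** *In Case II, $T$ is bounded on $L^p(w)$ for $1<p<\infty$ and $w\in A_p$.*

### This contains the theorems of [1]

For pseudo-multipliers, (a), (b) and (c) give Theorems 1.2, 1.3 and 1.4 of [1]. The symbol there is indexed by $2k+n$. This is harmless, since a difference of step two is a sum of two differences of step one. In place of (S′), [1] assumes the stronger condition $|\Delta^l\nabla_xm|\lesssim(1+k)^{-l}$ for $0\le l\le N-1$.

For general operators, let $a_j=\partial_j+x_j$ and $a_j^*=-\partial_j+x_j$. The kernel hypothesis of [1] says that $\|B\chi_\lambda\|_{L^2\to L^\infty}\lesssim\lambda^{n/2-l}$ for every $l$-fold commutator $B$ of $T$ with these operators, $0\le l\le N$. The case $l=N$ alone implies (C) and (C′). Hence (b) gives Theorem 1.8 and, by duality, Theorem 1.6. Parts (a) and (c) give Theorems 1.7 and 1.9.

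### Earlier proofs

Commutator conditions of this kind are due to Mauceri [10]. Epperson [7] proved the one-dimensional analogue of (a) for pseudo-multipliers, using five differences.

The proof in [1] cuts $T$ into dyadic pieces with the heat semigroup. It estimates commutators of each piece by a Leibniz rule and a second dyadic decomposition. It then proves weighted $L^2$ and $L^\infty$ bounds for the kernels of the pieces and for their gradients, and treats local and global parts separately.

Ly and Naibo [9] and Ly [8] remove the assumption of $L^2$ boundedness, at the price of more $x$-derivatives. Their kernel estimates use dyadic pieces and a summation-by-parts formula for Hermite expansions. Cardona and Ruzhansky [4] treat Hörmander-type conditions. Bagchi, Basak, Garg and Ghosh [2, 3] prove analogues for Grushin operators, with sparse bounds, and allow $\nabla_xm$ to grow in the spectral variable. The method of [2] rests on weighted Plancherel estimates as in [6] and on gradient bounds for the heat kernel.

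### What is new

The new step is Lemma 2, which replaces all these weighted kernel and gradient estimates. The idea is as follows. Let $\kappa(z)=K(x,x-z)$ be a row of the kernel. By (C), on each ball around $0$ the function $z_i^N\kappa$ is an affine function plus an error of the right size. Since $z_1^N\kappa$ and $z_2^N\kappa$ come from the same $\kappa$, the affine parts cannot be large. It remains to divide.

The proof uses no heat or wave kernel and no pointwise bounds for Hermite functions. Apart from the convergence of Hermite expansions in $L^2$ and $\mathcal S$, it needs only the ladder relations
$$a_j\Phi_\mu=\sqrt{2\mu_j}\,\Phi_{\mu-e_j},\qquad a_j^*\Phi_\mu=\sqrt{2\mu_j+2}\,\Phi_{\mu+e_j}.\tag{1}$$
The weaker hypotheses are a by-product: commutators of order below $N$ and differences of $\nabla_xm$ are never used.

### Classical tools

A measurable function $K$ on $\{x\ne y\}$ is a *kernel* of $T$ if $K(x,\cdot)$ is locally in $L^2$ away from $x$ for a.e. $x$, and
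$$Tf(x)=\int K(x,y)f(y)\,dy\qquad\text{for a.e. }x\notin\operatorname{supp}f\tag{2}$$
whenever $f\in C_c^\infty$. Since $T$ is bounded on $L^2$, mollification extends (2) to all compactly supported $f\in L^2$.

Let $\mathcal M$ be the Hardy–Littlewood maximal operator, and put
$$g^\#(x_0)=\sup_{Q\ni x_0}|Q|^{-2}\iint_{Q\times Q}|g(x)-g(x')|\,dx\,dx',$$
where $Q$ ranges over balls. In Section 5 we use three textbook facts.

- **(T1)** (Hörmander's criterion [11, Ch. I, §5].) Suppose $T$ is bounded on $L^2$ and has a kernel with $\sup_{y,h}\int_{|x-y|\ge2|h|}|K(x,y+h)-K(x,y)|\,dx<\infty$. Then $T$ is of weak type $(1,1)$ and bounded on $L^p$ for $1<p<2$.
- **(T2)** (Muckenhoupt [5, Ch. 7].) If $1<p<\infty$ and $w\in A_p$, then $\mathcal M$ is bounded on $L^p(w)$. Also, for some $\eta>0$, $w\in A_s$ for all $s>p-\eta$.
- **(T3)** (Fefferman–Stein [5, Lemma 7.10].) If $1<p<\infty$, $w\in A_p$ and $g\in L^p(w)$, then $\|g\|_{L^p(w)}\le C\|g^\#\|_{L^p(w)}$. Here $C$ depends only on $n$, $p$ and a bound for the $A_p$ constant of $w$.

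Put
$$\|g\|_{x,r}=r^{n/q'}\|g\|_{L^q(\{y:\ r\le|y-x|\le2r\})}.$$
Our aim is to prove, for some $\varepsilon>0$ and all $0<|h|\le r/2$, the two estimates
$$\|K(x,\cdot+h)-K(x,\cdot)\|_{x,r}\lesssim(|h|/r)^\varepsilon,\tag{Y}$$
$$\|K(x+h,\cdot)-K(x,\cdot)\|_{x,r}\lesssim(|h|/r)^\varepsilon.\tag{X}$$
Both are meant for $x$ outside a null set, which in (X) may depend on $h$ and $r$. In Sections 2–4, implied constants depend only on $n$ and the constants in the hypotheses.

## 2. Two elementary lemmas

Let $V_R$ be the span of the $\Phi_\mu$ with $2|\mu|+n\le R^2$. The first lemma is the standard Bernstein inequality.

**Lemma 1.** *If $g\in V_R$, $|\alpha|\le2$ and $p\in\{2,\infty\}$, then $\|\partial^\alpha g\|_p\lesssim R^{|\alpha|+n/2-n/p}\|g\|_2$.*

*Proof.* By (1), $\partial_j=\frac12(a_j-a_j^*)$ maps $V_R$ into $V_{2R}$ with $L^2$ norm at most $R$. This gives the case $p=2$, for derivatives of any order. For $p=\infty$, apply Sobolev's inequality $\|u\|_\infty\lesssim\sum_{|\beta|\le n}\|\partial^\beta u\|_2$ to $u=(\partial^\alpha g)(\cdot/R)$. ∎

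For $z\neq0$ let $\omega_i(z)=z_i^N/\sum_jz_j^{2N}$. These functions are smooth, $|\omega_i(z)|\lesssim|z|^{-N}$, and $\sum_i\omega_i(z)z_i^N=1$.

**Lemma 2 (division lemma).** *Let $\kappa$ be a function on $\mathbb R^n\setminus\{0\}$. Suppose that $z_i^N\kappa=\sum_\lambda g_{i,\lambda}$ a.e. for each $i$, where $\lambda$ runs through a geometric progression of ratio $\sqrt2$ and the $g_{i,\lambda}$ are smooth functions on $\mathbb R^n$ with*
$$\|\partial^\alpha g_{i,\lambda}\|_p\lesssim\lambda^{|\alpha|+n/p'-N}\qquad(|\alpha|\le2,\ \ p\in\{2,\infty\}).\tag{3}$$
*Then $\|\kappa(\cdot+h)-\kappa\|_{0,r}\lesssim(|h|/r)^{\sigma/2}$ for $|h|\le r/2$.*

*Proof.* Replace $\kappa$, $g_{i,\lambda}$ and $\lambda$ by $r^n\kappa(r\,\cdot)$, $r^{n-N}g_{i,\lambda}(r\,\cdot)$ and $r\lambda$. This preserves the hypotheses and reduces the claim to $r=1$. Call a function $g$ *tame* if
$$\|g\|_{L^q(|z|\le3)}\lesssim1\quad\text{and}\quad\|g(\cdot+h)-g\|_{L^q(|z|\le2)}\lesssim|h|^{\sigma/2}\ \text{ for }|h|\le\tfrac12 .$$

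By (3) with $p=q$, we have $\|g_{i,\lambda}\|_q\lesssim\lambda^{-\sigma}$ and
$$\|g_{i,\lambda}(\cdot+h)-g_{i,\lambda}\|_q\lesssim\min(1,\lambda|h|)\,\lambda^{-\sigma}\le|h|^{\sigma/2}\lambda^{-\sigma/2}.$$
So $\sum_{\lambda>1}g_{i,\lambda}$ is tame.

By (3) with $p=\infty$, the second derivatives of $\sum_{\lambda\le1}g_{i,\lambda}$ are bounded by $C\sum_{\lambda\le1}\lambda^{2+n-N}\lesssim1$. So this sum differs from its first-order Taylor polynomial at $0$ by a tame function. Therefore
$$z_i^N\kappa=\ell_i+u_i,\qquad \ell_i\text{ affine},\quad u_i\text{ tame}.$$

Choose $j\ne i$. Computing $z_i^Nz_j^N\kappa$ in two ways gives
$$z_j^N\ell_i-z_i^N\ell_j=z_i^Nu_j-z_j^Nu_i .$$
The right side has norm $O(1)$ in $L^q(|z|\le3)$. The left side is a polynomial of degree at most $N+1$, so its coefficients are $O(1)$, by equivalence of norms in finite dimension. Its two terms have no monomial in common: the exponent of $z_j$ is at least $N\ge2$ in the first and at most $1$ in the second. Hence the coefficients of $\ell_i$ are $O(1)$, and $z_i^N\kappa$ is tame.

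Finally $\kappa=\sum_i\omega_i\cdot z_i^N\kappa$, and each $\omega_i$ is bounded and Lipschitz on $\frac12\le|z|\le3$. The claim follows. ∎

## 3. Operators with smoothing commutators

**Proposition 3.** *If $T$ is bounded on $L^2$ and satisfies* (C), *then it has a kernel satisfying* (Y). *If* (C′) *also holds, then so does* (X).

*Proof.* Let $B$ be any smoothing operator. The kernel of $B\chi_\lambda$ is the finite sum
$$b_\lambda(x,y)=\sum_\mu(B\chi_\lambda\Phi_\mu)(x)\,\Phi_\mu(y).$$
For a.e. $x$, the row $b_\lambda(x,\cdot)$ lies in $V_\lambda$ and has $L^2$ norm at most $\|B\chi_\lambda\|_{L^2\to L^\infty}\lesssim\lambda^{n/2-N}$. By Lemma 1 it satisfies the bounds (3). In particular,
$$\|b_\lambda(x,\cdot)\|_q\lesssim\lambda^{-\sigma}.\tag{4}$$
Hence the Schwartz kernel of $B$ is the function $b=\sum_\lambda b_\lambda$, and $\|b(x,\cdot)\|_q\lesssim1$.

Let $K$ be the Schwartz kernel of $T$, and let $b_i=(x_i-y_i)^NK$ be that of the smoothing operator $D_i^NT$. Off the diagonal, $K$ is the function $\sum_i\omega_i(x-y)b_i(x,y)$, so (2) holds. Put $\kappa_x(z)=K(x,x-z)$. For a.e. $x$,
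$$\|\kappa_x\|_{L^q(|z|\ge r)}\lesssim r^{-N}\sum_i\|b_i(x,\cdot)\|_q\lesssim r^{-N}.\tag{5}$$
Since $z_i^N\kappa_x(z)=\sum_\lambda b_{i,\lambda}(x,x-z)$, Lemma 2 applies to $\kappa_x$. This proves (Y).

Now assume (C′). The Schwartz kernel of $[\partial_j,T]$ is $(\partial_{x_j}+\partial_{y_j})K$. So in the variables $(x,z)$, the kernel of $D_i^{N-1}[\partial_j,T]$ is $z_i^{N-1}\partial_{x_j}\kappa_x(z)$. Dividing as in (5), with $N-1$ in place of $N$, we see that the weak gradient $\nabla_x\kappa_x$ is a function for $z\ne0$, with
$$\|\nabla_x\kappa_x\|_{L^q(|z|\ge r)}\lesssim r^{1-N}.$$
Integrate along the segment from $x$ to $x+h$ and combine with (5). For a.e. $x$ this gives
$$\|\kappa_{x+h}-\kappa_x\|_{0,r}\lesssim r^{-\sigma}\min(1,r|h|)\le r^{-\sigma}(r|h|)^{\sigma/2}=(|h|/r)^{\sigma/2}.$$
With $z=x-y$,
$$K(x+h,y)-K(x,y)=[\kappa_{x+h}(z+h)-\kappa_{x+h}(z)]+[\kappa_{x+h}(z)-\kappa_x(z)].$$
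Lemma 2 bounds the first bracket, and we have just bounded the second. This proves (X). ∎

## 4. Pseudo-multipliers

First consider a sequence $F(k)$ independent of $x$, so that $T_F=\sum_kF(k)P_k$. The algebra in the next proof goes back to Mauceri [10].

**Lemma 4.** *If $F$ satisfies* (S), *then $T_F$ has a kernel $K_F$, linear in $F$, for which* (X), (Y) *and* (2) *(with $f\in C_c^\infty$) hold without exceptional null sets. If also $F(k)=0$ for $1+k\le L^2$, where $L>0$, then for all $x$ and $r$*
$$\|K_F(x,\cdot)\|_{x,r}\lesssim(rL)^{-\sigma}.\tag{6}$$

*Proof.* By (1),
$$[a_j,T_F]=T_{\Delta F}\,a_j,\qquad[T_F,a_j^*]=a_j^*\,T_{\Delta F},\qquad[a_i,a_j^*]=2\delta_{ij}.$$
Take the commutator of $(a^*)^\alpha T_{\Delta^lF}\,a^\beta$ with $a_j$ or $a_j^*$. Each resulting term has either one ladder factor fewer, or one more ladder factor and one more difference. Either way, $2l-|\alpha|-|\beta|$ increases by one. So any $N$-fold commutator $B$ of $T_F$ with the $x_i$ and $\partial_j$ is a linear combination of terms
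$$(a^*)^\alpha T_{\Delta^lF}\,a^\beta,\qquad l\le N,\quad 2l-|\alpha|-|\beta|=N.$$

Such a term sends $\Phi_\mu$ to $c_\mu\Phi_{\mu-\beta+\alpha}$, where $c_\mu=0$ unless $\beta\le\mu$, and
$$|c_\mu|\lesssim(1+|\mu|)^{(|\alpha|+|\beta|)/2}\,\big|\Delta^lF(|\mu|-|\beta|)\big|\lesssim(1+|\mu|)^{-N/2}.$$
Thus $B\chi_\lambda$ has $L^2$ operator norm $\lesssim\lambda^{-N}$ and range in $V_{C\lambda}$. By Lemma 1, $B$ is smoothing. So $T_F$ satisfies (C) and (C′), and Proposition 3 provides $K_F$.

Here each $b_{i,\lambda}$ is a Schwartz function of $(x,y)$, so (4) holds for every $x$. By uniform convergence, $x\mapsto b_i(x,x-\cdot)$ is continuous into $L^q$. Hence (2), (5), (X) and (Y) extend by continuity from almost every $x$ to every $x$.

Finally, $c_\mu$ involves only values $F(k)$ with $k\le|\mu|+N$. If $F(k)=0$ for $1+k\le L^2$, then $b_{i,\lambda}=0$ unless $\lambda\gtrsim L$. Then (4) gives $\|b_i(x,\cdot)\|_q\lesssim L^{-\sigma}$, and (6) follows from the first inequality in (5). ∎

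**Proposition 5.** *If $m$ satisfies* (S), *then $T_m$ has a kernel satisfying* (Y). *If* (S′) *also holds, then so does* (X).

*Proof.* We use the standard device of freezing $x$. Put $m_x=m(x,\cdot)$, so that $T_mf(x)=(T_{m_x}f)(x)$. By Lemma 4, $K(x,y)=K_{m_x}(x,y)$ is a kernel of $T_m$ and satisfies (Y). It is measurable because each $b_{i,\lambda}$ depends linearly on finitely many values of the symbol.

For (X), fix $x,h,r$, and put $F=m_{x+h}$ and $G=m_{x+h}-m_x$. Then
$$K(x+h,\cdot)-K(x,\cdot)=[K_F(x+h,\cdot)-K_F(x,\cdot)]+K_G(x,\cdot).$$
Lemma 4 bounds the bracket, so it remains to estimate $K_G$.

Fix a smooth function $\phi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $L>0$ write
$$G=G_0+G_1,\qquad G_0(k)=\phi\big((1+k)/L^2\big)\,G(k).$$
By the mean value theorem, the cutoff satisfies (S) uniformly in $L$. By the product rule for differences, so do $G_0$ and $G_1$. Thus (6) applies to $G_1$.

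By (S′), $|G_0|\lesssim|h|L$. The range of $T_{G_0}$ and the rows of its kernel lie in $V_{CL}$. Two applications of Lemma 1 therefore give
$$\|K_{G_0}(x,\cdot)\|_q\lesssim L^{n/2-n/q}\,\|T_{G_0}\|_{L^2\to L^\infty}\lesssim|h|L^{1+n/q'}.$$
Since $n/q'=N-\sigma$, we obtain
$$\|K_G(x,\cdot)\|_{x,r}\lesssim\frac{|h|}{r}(rL)^{N+1-\sigma}+(rL)^{-\sigma}.$$
Choosing $L$ so that $(rL)^{N+1}=r/|h|$ gives (X) with $\varepsilon=\sigma/(N+1)$. ∎

## 5. Proof of the Theorem

Propositions 3 and 5 supply (Y) for part (a), and (X) for parts (b) and (c). The rest is the classical Calderón–Zygmund argument.

**Part (a).** Here $q=\infty$, so by (4) the row $K(x,\cdot)$ is continuous away from $x$, for a.e. $x$. Then (Y) gives
$$|K(x,y+h)-K(x,y)|\lesssim|h|^\varepsilon|x-y|^{-n-\varepsilon}\qquad\text{for }|x-y|\ge2|h|.$$
Integrate in $x$ and apply (T1).

**Parts (b) and (c).** In Case I let $\rho=2$. In Case II use (T2) to choose $1<\rho<\min(2,p)$ with $w\in A_{p/\rho}$. In both cases $q'\le\rho<p$ and $w\in A_{p/\rho}\subset A_p$. Moreover $T$ is bounded on $L^\rho$, by hypothesis or by (a).

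Let $f$ be bounded with compact support, and put $\mathcal M_\rho f=(\mathcal M|f|^\rho)^{1/\rho}$. Take a ball $Q\ni x_0$ of radius $d$, and write $f_1=f\mathbf 1_{5Q}$ and $f_2=f-f_1$. Then
$$\frac1{|Q|}\int_Q|Tf_1|\le|Q|^{-1/\rho}\|Tf_1\|_\rho\lesssim\mathcal M_\rho f(x_0).$$
For $x,x'\in Q$ we have $|x-x'|\le2d$, and $f_2(y)=0$ when $|y-x|<4d$. Apply (2), Hölder's inequality and (X) with $r=2^\nu d$, $\nu\ge2$. For a.e. $(x,x')\in Q\times Q$ we get
$$|Tf_2(x')-Tf_2(x)|\lesssim\sum_{\nu\ge2}2^{-\nu\varepsilon}\Big((2^\nu d)^{-n}\int_{|y-x|\le2^{\nu+1}d}|f|^{q'}\Big)^{1/q'}\lesssim\mathcal M_\rho f(x_0).$$
Hence $(Tf)^\#\lesssim\mathcal M_\rho f$.

To meet the finiteness assumption in (T3), truncate:
$$g_t=\min\{(|Tf|-1/t)_+,\ t\},\qquad w_t=\min(w,t).$$
Since $Tf\in L^2$, the bounded function $g_t$ vanishes outside a set of finite measure, so $g_t\in L^p(w_t)$. It is a 1-Lipschitz function of $Tf$, so $g_t^\#\le(Tf)^\#$. The $A_p$ constants of the $w_t$ are uniformly bounded, because $w_t^{1-p'}\le w^{1-p'}+t^{1-p'}$. By (T3) and (T2),
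$$\|g_t\|_{L^p(w_t)}\lesssim\|\mathcal M_\rho f\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}$$
uniformly in $t$. Letting $t\to\infty$, monotone convergence gives $\|Tf\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}$. Bounded functions of compact support are dense in $L^p(w)$, so the proof is complete. ∎

## References

1. S. Bagchi and S. Thangavelu, *On Hermite pseudo-multipliers*, J. Funct. Anal. 268 (2015), 140–170. Theorem numbers refer to arXiv:1406.5353.
2. S. Bagchi, R. Basak, R. Garg and A. Ghosh, *Sparse bounds for pseudo-multipliers associated to Grushin operators, I*, arXiv:2112.06634.
3. S. Bagchi, R. Basak, R. Garg and A. Ghosh, *On some operator-valued Fourier pseudo-multipliers associated to Grushin operators*, arXiv:2307.09743.
4. D. Cardona and M. Ruzhansky, *Hörmander condition for pseudo-multipliers associated to the harmonic oscillator*, arXiv:1810.01260.
5. J. Duoandikoetxea, *Fourier Analysis*, Graduate Studies in Mathematics 29, Amer. Math. Soc., 2001.
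6. X. T. Duong, E. M. Ouhabaz and A. Sikora, *Plancherel-type estimates and sharp spectral multipliers*, J. Funct. Anal. 196 (2002), 443–485.
7. J. Epperson, *Hermite multipliers and pseudo-multipliers*, Proc. Amer. Math. Soc. 124 (1996), 2061–2068.
8. F. K. Ly, *On the $L^2$ boundedness of pseudo-multipliers for Hermite expansions*, arXiv:2203.09058.
9. F. K. Ly and V. Naibo, *Pseudo-multipliers and smooth molecules on Hermite Besov and Hermite Triebel–Lizorkin spaces*, arXiv:2002.00112.
10. G. Mauceri, *The Weyl transform and bounded operators on $L^p(\mathbb R^n)$*, J. Funct. Anal. 39 (1980), 408–429.
11. E. M. Stein, *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals*, Princeton University Press, 1993.
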